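\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the $q$-trinomial connection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Warnaar's four connection formulas between
$q$-binomial and $q$-trinomial coefficients. One $q$-shift operator
generates both kinds of coefficient, and all four formulas then follow from
the finite $q$-binomial theorem. No $q$-Chu--Vandermonde sum and no
orthogonality relation is needed. The same operator reduces the passage from
$q$-binomial to $q$-trinomial character identities to Pascal's rule.
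\end{abstract}

\section{Introduction}
Write $(x)_n=(1-x)(1-qx)\cdots(1-q^{n-1}x)$. The finite $q$-binomial theorem
states that
\begin{equation}\label{qbt}
(-x)_n=\sum_{k=0}^n q^{\binom{k}{2}}\qbin{n}{k}x^k,
\end{equation}
where $\qbin{n}{k}$ equals $(q)_n/((q)_k(q)_{n-k})$ for $0\leq k\leq n$ and
is zero otherwise. The $q$-trinomial coefficients of Andrews and
Baxter~\cite{AB87}, normalized as in \cite[(1.5)]{W99}, are
\begin{equation}\label{T}
T_n(L,a)=\sum_{\substack{i+j+r=L\\ i-j=a}}
\frac{q^{\frac12 r(r-n)}(q)_L}{(q)_i(q)_j(q)_r}.
\end{equation}
Here and below $i,j,r$ run over non-negative integers in sums of this kind.
At $q=1$ this is the coefficient of $w^a$ in $(w+1+w^{-1})^L$.

The main result of Warnaar's paper~\cite{W99}, its lemmas~2.1 and~2.2,
expands $T_0$ and $T_1$ in $q$-binomial coefficients and gives the two inverse
expansions. He applied it to conjectures of Berkovich, McCoy and
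Pearce~\cite{BMP98} and to the trinomial Bailey lemma of Andrews and
Berkovich~\cite{AB98}. His proof treats $T_0$ and $T_1$ in turn. For $T_0$ a
double sum is reindexed and evaluated by two $q$-Chu--Vandermonde summations.
For $T_1$ it takes three, with a splitting of the sum in between and a
recombination at the end. Each inverse expansion is then verified through an
orthogonality relation.

Parts of the result occur elsewhere. After $q\to1/q$, the expansion of $T_0$
is the representation $\tau_0$ of Andrews and Baxter, see
\cite[\S2.4]{AB87} and \cite[\S1.2]{Sills03}. Its inverse reappears in
\cite[\S2]{W03} as a limit of a transformation proved with Sears'
${}_4\phi_3$ formula. Berkovich and Uncu~\cite{BU19} quote Warnaar's formulas
and deduce from them a companion for $T_{-1}$.

At $q=1$ the result amounts to
\begin{equation*}
(1+x)(1+y)=1+R,\qquad R=x+y+xy.
\end{equation*}
Powers of $R$ generate trinomial coefficients, powers of $1+R$ generate
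binomial coefficients, and the binomial theorem converts one into the other.
We show that this argument works for all $q$ once $R$ is replaced by a suitable
operator. The choice of operator is modelled on the formula
$(x+\varepsilon)^n1$ for the Rogers--Szeg\H{o} polynomials, with $\varepsilon$
the $q$-shift, for which see Cigler~\cite[\S2.2]{Cigler13}.

Section~\ref{seccon} contains the proof, which assumes nothing beyond
\eqref{qbt}. In section~\ref{secid} we show that the operator also removes
the summation from one of the principal applications in~\cite{W99}; the other
applications are not revisited. Two standard consequences of \eqref{qbt} are
derived in the appendix.

\section{Connection coefficients}\label{seccon}
The formulas to be proved are as follows.

\begin{theorem}[Warnaar]\label{thm}
For integers $L\geq0$ and $a$,
\begin{align}
\qbin{2L}{L-a}&=\sum_{k=0}^L q^{\frac12(k^2-a^2)}\qbin{L}{k}T_0(k,a),
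\label{BT0}\\
T_0(L,a)&=\sum_{k=0}^L(-1)^{L-k}q^{\binom{L-k}{2}+\frac12(a^2-L^2)}
\qbin{L}{k}\qbin{2k}{k-a},\label{TB0}\\
\qbin{2L}{L-a}&=\sum_{k=0}^L q^{\binom{k}{2}-\binom{a}{2}}
\frac{1+q^L}{1+q^a}\qbin{L}{k}T_1(k,a),\label{BT1}\\
T_1(L,a)&=\sum_{k=0}^L(-1)^{L-k}q^{\binom{L-k}{2}+\binom{a}{2}-\binom{L}{2}}
\frac{1+q^a}{1+q^k}\qbin{L}{k}\qbin{2k}{k-a}.\label{TB1}
\end{align}
\end{theorem}

Let $R$ be the linear operator on polynomials in $x$ and $y$ given by
\begin{equation*}
(Rf)(x,y)=y\,f(x,y)+x(1+y)\,f(x,qy),
\end{equation*}
and put
\begin{equation*}
P_L=(-x)_L(-y)_L,\qquad
H_L=(q)_L\sum_{i+j+r=L}t_{i,j,r},\qquad
t_{i,j,r}=\frac{q^{\binom{r}{2}}x^{i}y^{j}(xy)^r}{(q)_i(q)_j(q)_r}.
\end{equation*}
Starting from $P_0=H_0=1$, the operator produces both sequences.

\begin{lemma}\label{lem}
For $L\geq0$ we have $(1+q^LR)P_L=P_{L+1}$ and $RH_L=H_{L+1}$.
\end{lemma}
\begin{proof}
Removing either the first or the last factor from $(-y)_{L+1}$ shows that
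\begin{equation}\label{shift}
(1+y)(-qy)_L=(1+q^Ly)(-y)_L.
\end{equation}
Hence $RP_L=(y+x+q^Lxy)P_L$, and
$(1+q^LR)P_L=(1+q^Lx)(1+q^Ly)P_L=P_{L+1}$.

The monomial $t_{i,j,r}$ has degree $j+r$ in $y$, so $R$ multiplies it by
$y+q^{j+r}xy+q^{j+r}x$. That is,
\begin{equation*}
Rt_{i,j,r}=(1-q^{j+1})\,t_{i,j+1,r}+q^j(1-q^{r+1})\,t_{i,j,r+1}
+q^{j+r}(1-q^{i+1})\,t_{i+1,j,r}.
\end{equation*}
Sum this over $i+j+r=L$. Each $t_{i,j,r}$ with $i+j+r=L+1$, including those
with a zero index, receives the coefficient
\begin{equation*}
(1-q^j)+q^j(1-q^r)+q^{j+r}(1-q^i)=1-q^{L+1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm}]
By the lemma, $P_L=(1+R)(1+qR)\cdots(1+q^{L-1}R)1$ and $H_k=R^k1$. So
\eqref{qbt} gives
\begin{equation}\label{PH}
P_L=\sum_{k=0}^L\qbin{L}{k}q^{\binom{k}{2}}H_k.
\end{equation}
For the other direction let $\langle\,\cdot\,\rangle$ be the linear map on
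polynomials in $u$ with $\langle u^k\rangle=P_k$. The relation
$RP_k=q^{-k}(P_{k+1}-P_k)$ says that
$R\langle g(u)\rangle=\langle(u-1)g(u/q)\rangle$. Applying it $L$ times to
$g=1$ and using \eqref{qbt} again, we get
\begin{equation}\label{HP}
q^{\binom{L}{2}}H_L=\bigl\langle(u-1)(u-q)\cdots(u-q^{L-1})\bigr\rangle
=\sum_{k=0}^L(-1)^{L-k}q^{\binom{L-k}{2}}\qbin{L}{k}P_k.
\end{equation}

It remains to read off coefficients. For $x=zw$ and $y=z/w$ with
$z=q^{(1-n)/2}$, definition \eqref{T} says that
\begin{equation}\label{HT}
H_L=z^L\sum_a T_n(L,a)w^a,
\end{equation}
while the centred form \eqref{centred} of the $q$-binomial theorem reads
\begin{equation*}
J(w):=(-w)_L(-q/w)_L=\sum_a q^{\binom{a}{2}}\qbin{2L}{L-a}w^a.
\end{equation*}

If $n=0$ then $P_L=J(q^{1/2}w)$. The coefficients of $w^a$ in
$q^{\binom{L}{2}}H_L$ and in $P_L$ are
\begin{equation}\label{coef0}
q^{\frac12L^2}T_0(L,a)\qquad\text{and}\qquad q^{\frac12a^2}\qbin{2L}{L-a},
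\end{equation}
so \eqref{PH} and \eqref{HP} become \eqref{BT0} and \eqref{TB0}.

If $n=1$ then \eqref{shift} gives $(1+w)J(w)=(w+q^L)P_L$ and
$(1+w)J(qw)=(1+q^Lw)P_L$. Adding these, $(1+q^L)P_L=J(w)+J(qw)$. The two
coefficients are now
\begin{equation*}
q^{\binom{L}{2}}T_1(L,a)\qquad\text{and}\qquad
q^{\binom{a}{2}}\frac{1+q^a}{1+q^L}\qbin{2L}{L-a},
\end{equation*}
so \eqref{PH} and \eqref{HP} become \eqref{BT1} and \eqref{TB1}.
\end{proof}

Since $n$ enters only at the last step, other values need no new argument.
For $n=-1$ we have $(1+1/w)P_L=(-qw)_L(-1/w)_{L+1}$, and \eqref{PH},
\eqref{HT} and \eqref{centred} give
\begin{equation*}
q^{\binom{a+1}{2}}\qbin{2L+1}{L-a}=\sum_{k=0}^L q^{\binom{k+1}{2}}\qbin{L}{k}
\bigl\{T_{-1}(k,a)+T_{-1}(k,a+1)\bigr\}.
\end{equation*}
This is the companion formula of Berkovich and Uncu~\cite{BU19}.

The polynomials $H_L$ are themselves known. At $x=-be^{\mathrm{i}\theta}$ and
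$y=-be^{-\mathrm{i}\theta}$ they are $(-b)^L$ times the continuous big
$q$-Hermite polynomials with parameter $b$, and \eqref{HP} is the usual
${}_3\phi_2$ expression for these~\cite[\S3.18]{KS98}. Chen, Saad and
Sun~\cite{CSS07} study them with $q$-exponential operators. None of that
theory was used above. Our contribution is the derivation from
lemma~\ref{lem}.

\section{$q$-Trinomial identities}\label{secid}
In \cite{W99} a $q$-binomial identity is made trinomial by applying the
alternating sum \eqref{TB0} to both sides, after which a further
$q$-Chu--Vandermonde summation removes the signs. Lemma~\ref{lem} lets us take
differences instead.

\subsection{Transfer by differences}
\begin{proposition}\label{prop}
Let $\alpha_a$ and $\beta_{c,m}$ be independent of $k$, and suppose that
\begin{equation}\label{hyp}
\sum_{a\in\Z}\alpha_a\,q^{\frac12a^2}\qbin{2k}{k-a}
=\sum_{c,m\geq0}\beta_{c,m}\qbin{k+c}{m}
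\end{equation}
for every $k\geq0$, with finitely many nonzero terms for each $k$. Then for
$L\geq0$
\begin{equation*}
\sum_{a\in\Z}\alpha_aT_0(L,a)
=\sum_{c,m\geq0}\beta_{c,m}\,q^{\frac12L^2+L(c-m)}\qbin{c}{m-L}.
\end{equation*}
\end{proposition}
\begin{proof}
Put $\Delta f_k=q^{-k}(f_{k+1}-f_k)$. Lemma~\ref{lem} gives $RP_k=\Delta P_k$,
so by linearity $H_L=R^LP_0=\Delta^LP_k|_{k=0}$. By \eqref{coef0}, applying
$\Delta^L$ and setting $k=0$ therefore turns the left side of \eqref{hyp} into
$q^{L/2}\sum_a\alpha_aT_0(L,a)$. On the right, Pascal's rule \eqref{pascal}
gives
\begin{equation*}
\Delta\qbin{k+c}{m}=q^{c-m+1}\qbin{k+c}{m-1},\quad\text{so}\quad
\Delta^L\qbin{k+c}{m}=q^{L(c-m)+\binom{L+1}{2}}\qbin{k+c}{m-L}.
\end{equation*}
Set $k=0$ and divide by $q^{L/2}$.
\end{proof}

\subsection{Bounded Virasoro characters}
We take the same input as \cite[\S4]{W99}. Let $p<p'<2p$ be coprime, and choose
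$1\leq r<p$ and $1\leq s<p'$ with $|p'r-ps|=1$. Write $p/(p'-p)$ as the
continued fraction $[\nu_0,\dots,\nu_{n-1},\nu_n+2]$, assume that
$d=\nu_0+\dots+\nu_n\geq2$, and let
$S=\{\nu_0+\dots+\nu_{i-1}:1\leq i\leq n\}$. For $m\in2\Z^d$ set $m_0=0$,
\begin{equation*}
2c_j=\begin{cases}
m_{j-1}+m_{j+1}&\text{for $1\leq j<d$, $j\notin S$,}\\
m_{j-1}+m_j-m_{j+1}&\text{for $1\leq j<d$, $j\in S$,}\\
m_{d-1}+\delta_{\nu_n,0}\,m_d&\text{for $j=d$,}
\end{cases}
\end{equation*}
and
\begin{equation*}
W(m)=q^{\frac12\sum_{j=1}^d m_j(m_j-c_j)}\prod_{j=2}^d\qbin{c_j}{m_j}.
\end{equation*}
Berkovich, McCoy and Schilling~\cite{BM96,BMS98} proved, for all $k\geq0$, the
polynomial identity
\begin{multline}\label{BMS}
\sum_{j\in\Z}\Bigl\{q^{j(pp'j+1)}\qbin{2k}{k-p'j}
-q^{(pj+r)(p'j+s)}\qbin{2k}{k-p'j-s}\Bigr\}\\
=\sum_{m\in2\Z^d}W(m)\qbin{k+c_1}{m_1}.
\end{multline}

\begin{corollary}
With this notation, for $L\geq0$,
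\begin{multline*}
\sum_{j\in\Z}\Bigl\{q^{\frac12j(p'(2p-p')j+2)}T_0(L,p'j)
-q^{\frac12((2p-p')j+2r-s)(p'j+s)}T_0(L,p'j+s)\Bigr\}\\
=\sum_{m\in2\Z^d}q^{\frac12L^2+L(c_1-m_1)}\,W(m)\qbin{c_1}{m_1-L}.
\end{multline*}
\end{corollary}
\begin{proof}
If $W(m)\neq0$ then $c_j\geq m_j\geq0$ for $j\geq2$. Taking $j=d,d-1,\dots,2$
in turn gives $0\leq m_d\leq\dots\leq m_1$, and hence $c_1\geq0$. So
proposition~\ref{prop} applies to \eqref{BMS}.
\end{proof}

After the shift $m_1\to m_1+L$ these are the identities of propositions~4.1
and~4.2 of \cite{W99} for $d\geq2$, the range of the general derivation given
there. Those with $3p/2<p'<2p$ had been conjectured in \cite[(8.8)]{BMP98}.

\appendix
\section{Two $q$-binomial formulas}
For integers $L,M\geq0$,
\begin{equation}\label{centred}
(-w)_M(-q/w)_L=\sum_{a=-L}^M q^{\binom{a}{2}}\qbin{L+M}{M-a}w^a.
\end{equation}
Indeed, the left side equals $q^{\binom{L+1}{2}}w^{-L}(-q^{-L}w)_{L+M}$.
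Expand this by \eqref{qbt} with $k=L+a$, and use
$\binom{L+1}{2}+\binom{L+a}{2}-L(L+a)=\binom{a}{2}$.

Comparing coefficients of $x^m$ in $(-x)_{n+1}=(1+q^nx)(-x)_n$ gives Pascal's
rule
\begin{equation}\label{pascal}
\qbin{n+1}{m}=\qbin{n}{m}+q^{n+1-m}\qbin{n}{m-1}
\qquad\text{for $n\geq0$ and $m\in\Z$.}
\end{equation}

\end{document}
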